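\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hilb}[2]{\mathrm{Hilb}^{#1}(#2)}
\newcommand{\sshf}[1]{\mathcal{O}_{#1}}
\newcommand{\mult}{\mathcal{J}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Comm}{\operatorname{Comm}}
\numberwithin{equation}{section}

\begin{document}
\title[Universal families with several marked points]{On the universal family with several marked points over Hilbert schemes of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z^{n,r}$ be the main component of the $r$-fold fibre power of the universal family over the Hilbert scheme of $n$ points on a smooth surface $X$. Song proved that $Z^{n,1}$ has rational singularities. We show that $Z^{n,r}$ has rational singularities if and only if $r\le 6$ or $n\le 7$. The same argument gives rational singularities for the nested Hilbert scheme $\Hilb{n,m}{X}$ when $\min(m,n-m)\le 11$.
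\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero and $X$ is a smooth connected quasi-projective surface over $k$. By Fogarty \cite{F68,F73}, the Hilbert scheme $\Hilb{n}{X}$ is a smooth variety of dimension $2n$, and its universal family $Z^n$ is normal and Cohen--Macaulay. Song \cite[Thm.~1.1]{Song} proved that for $n\ge 3$ the singularities of $Z^n$ are rational but not $\mathbb{Q}$-Gorenstein.

A point of $Z^n$ is a subscheme with one marked point. For $1\le r\le n$, let $Z^{n,r}\subset\Hilb{n}{X}\times X^r$ be the closure, with its reduced structure, of
\[
 \{(\xi,p_1,\dots,p_r)\;|\;\xi\text{ is reduced and }p_1,\dots,p_r\text{ are distinct points of }\xi\}.
\]
This is the main component of the $r$-fold fibre power of $Z^n$ over $\Hilb{n}{X}$. These varieties form a tower of finite covers, which starts with $Z^{n,1}=Z^n$ and ends with Haiman's isospectral Hilbert scheme $Z^{n,n-1}\simeq Z^{n,n}$ \cite{Haiman}. We determine exactly how far up the tower Song's theorem holds.

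\begin{theorem}\label{main}
The variety $Z^{n,r}$ has rational singularities if and only if $r\le 6$ or $n\le 7$. For $r\ge 7$ and $n\ge 10$ it is not even Du Bois. It is $\mathbb{Q}$-Gorenstein if and only if $r\ge n-1$.
\end{theorem}

Besides $r=1$, the closest earlier result is due to Scala \cite{Scala}. He proved that $Z^{n,n}$ has canonical, hence rational, singularities for $n\le5$, and his bound on the log canonical threshold of the big diagonal excludes this for $n\ge 8$. Our example of a non-rational singularity is his. The main content of Theorem \ref{main} is the positive assertion for $r\le 6$ and all $n$.

One can also mark a subscheme. This leads to the nested Hilbert scheme $\Hilb{n,m}{X}$ of pairs $\xi\supset\xi'$ of lengths $n$ and $m$, which is $Z^n$ for $m=1$.

\begin{theorem}\label{nested}
Let $0<m<n$. Then $\Hilb{n,m}{X}$ has rational singularities if and only if $\Hilb{n,n-m}{X}$ does, and this is the case when $\min(m,n-m)\le 11$. Consequently, the scheme $\Comm_d$ of pairs of commuting $d\times d$ matrices has rational singularities for $d\le 11$.
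\end{theorem}

The case $m=2$ is the main theorem of Ramkumar and Sammartano \cite{RS}; see \cite{RT} for related results when $n-m=2$. Stark \cite{Stark} treats $\Comm_2$ and records $\Comm_3$ as open. Links between nested Hilbert schemes and commuting matrices are studied in \cite{BE}. The proof of Theorem \ref{nested}, unlike that of Theorem \ref{main}, uses the recent theorem of Sempliner and Yang \cite{SY}. We do not claim that $11$ is optimal; see Remark \ref{limit}.

Both theorems come from one inequality for the codimension of a family of $n$-tuples of arcs in the plane, Proposition \ref{key}. To prove it we pass an auxiliary curve through the arcs, and then estimate the codimension of the family of curves by choosing new arcs on the curve, one at a time. The equation of the curve is a kernel vector of an interpolation matrix; for the use of kernel vectors in arc spaces, compare \cite{BM}. Each new arc is chosen with the help of a multiplier ideal, which we control by degeneration to a monomial ideal as in \cite{dFEM}.

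\section{Preliminaries}

The properties in the two theorems are \'etale local. Up to \'etale equivalence, the singularities that occur on $Z^{n,r}$ and $\Hilb{n,m}{X}$ do not depend on $X$ (cf.~\cite[\S2]{RS}). So we take $X=\mathbb{A}^2$. The schemes in question are then defined over $\mathbb{Q}$, and results stated over $\mathbb{C}$ apply to them.

Let $V=(\mathbb{A}^2)^n$ and $\theta=\bigwedge_i dx_i\wedge dy_i$. For a set $D$ of $n$ monomials in $x,y$, put $\Delta_D=\det(u(x_i,y_i))_{u\in D,\,1\le i\le n}$. These determinants span the alternating polynomials on $V$. Let $J$ be the ideal they generate. The Hilbert scheme is covered by the open sets $U_D$ on which $D$ is a basis of $\sshf{\xi}$. Each ratio $\Delta_{D'}/\Delta_D$ is regular on $U_D$, being the determinant of $D'$ in the basis $D$.

We quote the following results.

\begin{proposition}\label{known}\hfill
\begin{enumerate}
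\item \cite{Haiman} $Z^{n,n}$ is normal, Cohen--Macaulay and Gorenstein.
\item \cite{Briancon} The subschemes of length $l$ supported at a given point of $X$ form an irreducible family of dimension $l-1$, whose general member is curvilinear.
\item \cite{GRS} $\Hilb{n,m}{X}$ is irreducible.
\item \cite[Thm.~1.2]{SY} $\Comm_d$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{proposition}

The \emph{log order} of a rational top form $\sigma$ along a prime divisor $E$ over a variety is $\ord_E\sigma+1$. In a finite extension of function fields it is multiplied by the ramification index. The log order of the standard volume form of an affine space is the log discrepancy $A(E)$.

\begin{proposition}[{\cite[\S5.1]{KM}, \cite[Thm.~1.1]{KSS}}]\label{kempf}
A normal Cohen--Macaulay variety $Y$ has rational singularities if and only if, for every $E$ over $Y$, all sections of $\omega_Y$ near the centre of $E$ have positive log order along $E$. If $Y$ is Du Bois, these log orders are nonnegative.
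\end{proposition}

Fix an algebraically closed field $\Omega$ of uncountable transcendence degree over $k$. All subfields $F$ below contain $k$ and have countable transcendence degree over it. Let $R=\Omega[\![t]\!]$, with valuation $v$. For an arc $a\in R^s$, write $F(a)$ for the field generated by its coefficients, and $a_{<N}$ for its truncation modulo $t^N$. The \emph{codimension} of $a$ over $F$ is
\[
 c(a/F)=\sup_N\big(sN-\trdeg_F F(a_{<N})\big).
\]
We abbreviate $c(a)=c(a/k)$ and $c(a/b)=c(a/k(b))$. The expression under the supremum is nondecreasing in both $N$ and $F$. So additivity of transcendence degree gives the chain rule
\begin{equation}\label{chain}
 c(a,b/F)=c(a/F)+c(b/F(a)).
\end{equation}
For $F\subset F'$ one has $c(a/F)\le c(a/F')$, with equality if $F'$ is algebraic over $F$ or linearly disjoint from $F(a)$. Conversely, if the two codimensions are equal and finite, then each $a_{<N}$ has the same transcendence degree over $F$ and over $F'$, because the difference of these degrees is nondecreasing in $N$. If $L\subset F[\![t]\!]^s$ is a submodule of finite colength $\ell$, then every $a\in RL$ has $c(a/F)\ge\ell$, with equality for generic $a$.

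\begin{proposition}[{\cite[Thm.~2.1]{ELM}}]\label{elm}
Let $F$ be algebraically closed.
\begin{enumerate}
\item For every prime divisor $E$ over $\mathbb{A}^s_F$ there is $a\in R^s$ such that $c(a/F)=A(E)$ and $v(g(a))=\ord_E g$ for all polynomials $g$.
\item Take a log resolution of an ideal $\mathfrak{b}$ on $\mathbb{A}^s_F$ which is an isomorphism away from the zeros of $\mathfrak{b}$, and let $E_i$ be the divisors lying over these zeros. If $\mathfrak{b}(a)\ne0$ and the lift of $a$ has contact order $\nu_i$ with $E_i$, then $c(a/F)\ge\sum\nu_iA(E_i)$.
\end{enumerate}
\end{proposition}

We write $\mult$ for multiplier ideals, and a bar for the image of an ideal modulo $t$.

\begin{proposition}\label{multiplier}\hfill
\begin{enumerate}
\item \textup{(Restriction theorem, \cite[\S9.5.A]{Laz}.)} If $\mathfrak{a}\subset F[t,x,y]$, $\bar{\mathfrak{a}}\neq0$, $\mu>0$ and $0\le\gamma<1$, then the image of $\mult(\mathfrak{a}^{\mu}\cdot t^{\gamma})$ in $F[x,y]$ contains $\mult(\bar{\mathfrak{a}}^{\mu})$.
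\item \cite{Howald} If $\mathfrak{b}\subset F[x,y]$ is a monomial ideal with Newton polygon $P$, then $\mult(\mathfrak{b}^\mu)$ is spanned by the $x^ay^b$ with $(a+1,b+1)$ in the interior of $\mu P$.
\end{enumerate}
\end{proposition}

Finally, let $Q$ be a tuple of $l$ distinct points of $R^2$. Let $I_Q$ be the kernel of the evaluation map $R[x,y]\to R^l$, and $\delta(Q)$ the length of its cokernel. For an ideal $I$ put $v(I(q))=\min_{g\in I}v(g(q))$.

\begin{lemma}\label{delta}\hfill
\begin{enumerate}
\item $\delta(Q)=\min_Dv(\Delta_D(Q))$, and $\delta(Q,q)=\delta(Q)+v(I_Q(q))$ for $q\notin Q$.
\item $\delta(Q,Q')=\delta(Q)+\delta(Q')$ if no point of $Q$ is congruent modulo $t$ to a point of $Q'$.
\item $\bar I_Q$ has colength $l$.
\item Among the polynomials of degree $<l$, those vanishing on $Q$ modulo $t^N$ form a submodule $L_Q$ of colength at least $lN-\delta(Q)$. Equality holds for $N\ge\delta(Q)$.
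\end{enumerate}
Both $I_Q$ and $L_Q$ are defined over $k(Q)[\![t]\!]$.
\end{lemma}

\begin{proof}
For (1), take maximal minors, and filter $R^{l+1}$ by the last coordinate axis. In (2) the ideals $I_Q$ and $I_{Q'}$ are comaximal, by Nakayama's lemma. The image $M$ of the evaluation map is free of rank $l$, which gives (3). The algebra $M/tM$ is spanned by monomials of degree $<l$, hence so is $M$. So the colength of $L_Q$ is the length of the image of $M$ in $(R/t^N)^l$, and (4) follows. The last assertion is flat base change.
\end{proof}

\section{Proofs}

Divide $\{1,\dots,n\}$ into blocks of sizes $\lambda=(\lambda_1,\lambda_2,\dots)$, and let $\mathfrak{S}_\lambda$ be the group of permutations preserving each block. The quotient $Y_\lambda=Z^{n,n}/\mathfrak{S}_\lambda$ is normal and Cohen--Macaulay by Proposition \ref{known}(1). Let $C=(p_1,\dots,p_n)\in(R^2)^n$ have finite codimension; in particular the $p_\alpha$ are distinct. Write $C_\beta$ for its blocks, and put
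\[
 a_\lambda(C)=c(C)-\delta(C)+\sum_\beta\delta(C_\beta).
\]
For $\lambda=(1^n)$, the first part of the next lemma is a form of \cite[Cor.~2.3]{Scala}.

\begin{lemma}\label{criterion}
$Y_\lambda$ has rational singularities if and only if $a_\lambda(C)>0$ whenever $0<c(C)<\infty$. If $Y_\lambda$ is Du Bois, then $a_\lambda(C)\ge0$ for all such $C$.
\end{lemma}

\begin{proof}
Over $U_D$, the canonical sheaf of $Z^{n,n}$ is freely generated by $\theta/\Delta_D$. By normality it is enough to see this where at most two points collide. There $Z^{n,n}$ is the blow up of $V$ along a smooth diagonal of codimension two, and both $\theta$ and $\Delta_D$ have the exceptional divisor as their divisor.

The sections of $\omega_{Y_\lambda}$ are the invariant sections of $\omega_{Z^{n,n}}$. These are the $g\theta/\Delta_D$ with $g$ alternating under $\mathfrak{S}_\lambda$. As $\sshf{Z^{n,n}}$ is an equivariant quotient of $\sshf{\Hilb{n}{X}}\otimes k[V]$, the sheaf $\omega_{Y_\lambda}$ is generated over $U_D$ by the forms
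\begin{equation}\label{forms}
 \frac{\prod_\beta\Delta_{D_\beta}}{\Delta_D}\,\theta,
\end{equation}
where $D_\beta$ is any set of $\lambda_\beta$ monomials and $\Delta_{D_\beta}$ is taken in the variables of the block $\beta$. Let $J_\lambda$ be the ideal generated by the numerators. For a prime divisor $E$ over $V$, the least log order of a section of $\omega_{Y_\lambda}$ near the centre of $E$ is therefore
\[
 a_\lambda(E)=A(E)-\ord_EJ+\ord_EJ_\lambda .
\]
Both $V$ and $Y_\lambda$ are proper over $V/\mathfrak{S}_\lambda$, so the restrictions of these valuations are, up to scaling, all the divisorial valuations over $Y_\lambda$. By Proposition \ref{kempf}, rationality means that all $a_\lambda(E)$ are positive, and the Du Bois property implies that they are nonnegative.

By Proposition \ref{elm}(1), each $a_\lambda(E)$ equals $a_\lambda(C)$ for some $C$ with $0<c(C)<\infty$. Conversely, given such a $C$, apply Proposition \ref{elm}(2) to $JJ_\lambda$. Then
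\[
 a_\lambda(C)=\Big(c(C)-\sum\nu_iA(E_i)\Big)+\sum\nu_ia_\lambda(E_i),
\]
where the first term is nonnegative, and is positive if all $\nu_i$ vanish.
\end{proof}

Fix a monomial order on the monomials in $x,y$. For an ideal $\mathfrak{b}\subset F[x,y]$ of finite colength and a rational number $\mu>0$, let $P$ be the Newton polygon of the initial ideal of $\mathfrak{b}$, and set
\[
 \rho(\mathfrak{b},\mu)=\#\big(\mathbb{Z}_{>0}^2\smallsetminus\mu P\big).
\]

\begin{lemma}\label{small}
Let $F$ be algebraically closed, and let $I\subset F[\![t]\!][x,y]$ be an ideal with $\bar I$ of finite colength. Let $p_0,\dots,p_n\in R^2$ be such that all $c(p_\alpha/F)$ and $v(I(p_\alpha))$ are finite. Then there is an ideal $K\subset F[t,x,y]$ such that $\bar K$ has colength at most $\rho(\bar I,\mu)$ and
\[
 v(K(p_\alpha))\ge\mu\, v(I(p_\alpha))-c(p_\alpha/F)\qquad\text{for all }\alpha.
\]
\end{lemma}

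\begin{proof}
Truncating generators of $I$ at a high power of $t$, we get $\mathfrak{a}\subset F[t,x,y]$ with $\bar{\mathfrak{a}}=\bar I$ and $v(\mathfrak{a}(p_\alpha))=v(I(p_\alpha))$ for all $\alpha$. Put $K=\mult(\mathfrak{a}^{\gamma\mu}\cdot t^\gamma)$, where $\gamma<1$ is close to $1$. By Proposition \ref{multiplier}(1), $\bar K\supset\mult(\bar I^{\gamma\mu})$.

Let $\mathfrak{A}\subset F[z,x,y]$ define the Gr\"obner degeneration of $\bar I$ to its initial ideal $\mathfrak{b}$ \cite[Thm.~15.17]{Eisenbud}. The quotient of $F[z,x,y]$ by $\mult(\mathfrak{A}^{\gamma\mu})$ is a finite $F[z]$-module. Its rank is the colength of $\mult(\bar I^{\gamma\mu})$, as the family is trivial over $z\ne0$. Its fibre at $z=0$ is a quotient of $F[x,y]/\mult(\mathfrak{b}^{\gamma\mu})$, by the restriction theorem again. Points of $\mu P$ with positive coordinates are interior to $\gamma\mu P$. So this fibre has dimension at most $\rho(\bar I,\mu)$ by Proposition \ref{multiplier}(2), which proves the colength bound.

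Now fix $p=p_\alpha$. Let $u=u_1t+u_2t^2+\cdots$ have coefficients algebraically independent over $F(p)$, and consider the arc $a=(u,p\circ u)$ in $\mathbb{A}^3$. By (\ref{chain}), $c(a/F)=1+c(p/F)$. Every polynomial in $t,x,y$ has the same order along $a$ as at $p$. On a log resolution of $t\mathfrak{a}$, the definition of $K$ gives
\[
 \ord_{E_i}K+A(E_i)\ge\gamma\,(\mu\ord_{E_i}\mathfrak{a}+\ord_{E_i}t).
\]
Multiply by the contact orders $\nu_i$ of $a$ and sum. By Proposition \ref{elm}(2),
\[
 v(K(p))+c(p/F)+1\ge\gamma\,\big(\mu\, v(I(p))+1\big).
\]
The left side is an integer. So for $\gamma$ close enough to $1$ the factor $\gamma$ can be dropped, for all $\alpha$ at once.
\end{proof}

For $j\ge1$, put
\[
 \kappa(j)=\max\big\{6,\ \big\lceil 1+\sqrt{8j}\,\big\rceil\big\}.
\]

\begin{lemma}\label{count}
Let $\mathfrak{b}\subset F[x,y]$ have colength $\ell\ge1$, and let $\rho=\rho(\mathfrak{b},1)$.
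\begin{enumerate}
\item If $\ell\le4$, then $\rho=0$.
\item If $\rho\ge2$, then $\ell\ge\rho+\kappa(\rho)$.
\item If $\ell\le5$, then $\rho(\mathfrak{b},\mu)\le1$ for some $\mu>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathfrak{b}$ is monomial. Let $x^a$ and $y^b$ be the least pure powers in it. Counting monomials on and off the axes gives $\ell\ge\rho+a+b-1$. The $\rho$ points lie in the interior of the triangle with vertices $(0,0),(a,0),(0,b)$, so
\[
 \rho\le\tfrac12(a-1)(b-1)\le\tfrac18(a+b-2)^2.
\]
This triangle has no interior lattice point if $a+b\le4$, and at most one if $a+b\le6$. This proves (1) and (2).

For (3), it suffices to show that $(2,1)$ and $(1,2)$ are interior points of $P$. Suppose that $(2,1)$ is not. Then there are positive weights for $x$ and $y$ such that no monomial of $\mathfrak{b}$ has smaller weight than $x^2y$. The monomials $1,x,x^2,y,xy$ and at least one of $x^3,y^2$ do have smaller weight, so $\ell\ge6$. The case of $(1,2)$ is symmetric.
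\end{proof}

\begin{proposition}\label{key}
Put $\Lambda_j=\sum_\beta\min(\lambda_\beta,j)$. If $\Lambda_j\le j+\kappa(j)$ for all $j\ge1$, then $Y_\lambda$ has rational singularities.
\end{proposition}

\begin{proof}
Let $0<c(C)<\infty$. By Lemma \ref{criterion}, we must show that $a_\lambda(C)>0$. Group the $p_\alpha$ according to their values at $t=0$. Over these groups $\delta$ is additive and $c$ is superadditive, and the blocks induced on each group again satisfy the hypothesis. A group with one point contributes its codimension, which is nonnegative, and if all groups have one point then $a_\lambda(C)=c(C)>0$. So we may assume that $n\ge2$ and $p_1(0)=\dots=p_n(0)$.

Choose $N\ge\delta(C)$, and let $f$ be a generic element of the module $L_C$ of Lemma \ref{delta}(4). Then $c(f/C)=nN-\delta(C)$. Let $F$ be the algebraic closure of $k(f)$, and put
\[
 \epsilon_\alpha=N-c(p_\alpha/F),\qquad \chi=c(C/F)-\sum_{\alpha=1}^nc(p_\alpha/F).
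\]
By (\ref{chain}), these numbers are finite and $\chi\ge0$. Computing $c(C,f)$ in two ways, we get
\begin{equation}\label{first}
 c(C)-\delta(C)=c(f)-\sum_{\alpha=1}^n\epsilon_\alpha+\chi.
\end{equation}
Renumber the points so that $\epsilon_1$ is the largest of the $\epsilon_\alpha$.

Take independent copies $C^i=(p_1^i,\dots,p_n^i)$ of $C$ over $F$, for $0\le i\le n$. Precisely, the $(n+2)$-fold tensor power of $F(C)$ over $F$ is a domain. We embed its fraction field in $\Omega$, extending the inclusion of the first factor, and the other factors give the $C^i$. Every permutation of $C,C^0,\dots,C^n$ is induced by an $F$-automorphism of this field; we refer to this as \emph{symmetry}. All points of all copies are distinct, since each has finite codimension over the others, and $f$ vanishes at all of them modulo $t^N$. Put
\[
 p_0=p_1^0,\qquad \epsilon_0=\epsilon_1,\qquad w=\delta(p_0,p_1).
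\]

Consider the map
\[
 R[x,y]\to\Omega(\!(t)\!)^{n+1},\qquad h\mapsto\big(t^{-\epsilon_\alpha}h(p_\alpha)\big)_{0\le\alpha\le n}.
\]
Its image has a basis $t^{-e_1}b_1,\dots,t^{-e_{n+1}}b_{n+1}$, where the $b_j$ form a basis of $R^{n+1}$ and $e_1\ge\dots\ge e_{n+1}$. Taking $j\times j$ minors shows that
\[
 e_1+\dots+e_j=\max_{|S|=j}\Big(\sum_{\alpha\in S}\epsilon_\alpha-\delta\big((p_\alpha)_{\alpha\in S}\big)\Big).
\]
In particular
\begin{equation}\label{top}
 e_1=\epsilon_1,\qquad e_2\ge e_1-w.
\end{equation}
For $1\le i\le n$, let $j_i$ be the least $j$ with $\Lambda_j\ge i$. Then $\sum_\beta(e_1+\dots+e_{\lambda_\beta})=\sum_ie_{j_i}$. Taking for $S$ each block in turn and using (\ref{first}), we obtain
\begin{equation}\label{second}
 a_\lambda(C)\ge c(f)-\sum_{i=1}^ne_{j_i}+\chi.
\end{equation}

We estimate $c(f)$ by means of new points on the curve $f=0$. Given $\alpha_1,\dots,\alpha_n\in\{1,\dots,n\}$, not necessarily distinct, put $q_i=p^i_{\alpha_i}$ and $Q_i=(q_1,\dots,q_i)$. Write $I_i$ for $I_{Q_i}$, and define
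\[
 \tau_i(\alpha)=\epsilon_\alpha+c(p_\alpha/Q_{i-1})-v(I_{i-1}(p_\alpha)),\qquad 0\le\alpha\le n.
\]
The function $\tau_i$ depends only on $\alpha_1,\dots,\alpha_{i-1}$, and $\tau_i(0)=\tau_i(1)$ by symmetry.

\medskip
\textbf{Claim A}: $c(f)\ge\sum_{i=1}^n\tau_i(\alpha_i)$ for every choice of the $\alpha_i$.
\begin{proof}[Proof of Claim A]
Let $Q=Q_n$. The copies are independent over $F$, so
\[
 c(f,Q)=c(f)+\sum_i(N-\epsilon_{\alpha_i}).
\]
On the other hand $f\in L_Q$, so $c(f,Q)\ge c(Q)+nN-\delta(Q)$. By (\ref{chain}) and Lemma \ref{delta}(1), it follows that
\[
 c(f)\ge\sum_i\big(\epsilon_{\alpha_i}+c(q_i/Q_{i-1})-v(I_{i-1}(q_i))\big).
\]
Exchanging $C^i$ with $C$ shows that the $i$-th term is $\tau_i(\alpha_i)$.
\end{proof}

\textbf{Claim B}: Let $i\ge2$ and $j\le n$. If $\rho(\bar I_{i-1},\mu)<j$, then there is $\alpha\ge1$ with
\[
 \tau_i(\alpha)\ge e_j+(\mu-1)\,v(I_{i-1}(p_\alpha)).
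\]
\begin{proof}[Proof of Claim B]
Apply Lemma \ref{small} to $I_{i-1}$, over the algebraic closure of $k(Q_{i-1})$. We get an ideal $K$ such that $\bar K$ has colength less than $j$. The first $j$ coordinates in the basis $(t^{-e_l}b_l)$ define a surjection $R[x,y]\to R^j$, and its reduction modulo $t$ cannot vanish on $\bar K$. So some $h\in K$ has a unit among these coordinates, and the image of $h$ has an entry of order at most $-e_j$. For the corresponding $\alpha$,
\[
 e_j\le\epsilon_\alpha-v(h(p_\alpha))\le\epsilon_\alpha+c(p_\alpha/Q_{i-1})-\mu\,v(I_{i-1}(p_\alpha)).
\]
This is the required inequality. If $\alpha=0$, we replace it by $1$, using symmetry.
\end{proof}

\textbf{Claim C}: If $\alpha_1=\alpha_2=1$, then $\tau_1(1)\ge e_1$, and $\tau_i(1)\ge e_1+w$ for $i=2,3$.
\begin{proof}[Proof of Claim C]
We have $\tau_1(1)=e_1+c(p_1)$. For $i=2,3$, let $I=I_{i-1}I_1$. Then $\bar I$ is the product of an ideal of colength $i-1$ with a maximal ideal containing it, so it has colength $3$ or $4$. By Lemma \ref{count}(1), the ideal $K$ given by Lemma \ref{small} for $\mu=1$ contains an element congruent to $1$ modulo $t$. Hence
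\[
 c(p_1/Q_{i-1})\ge v(I_{i-1}(p_1))+v(I_1(p_1)).
\]
The last term is $\delta(q_1,p_1)$, which equals $w$ by symmetry.
\end{proof}

We now choose the $\alpha_i$ successively, and write $\tau_i$ for $\tau_i(\alpha_i)$. For $i\le3$ take $\alpha_i=1$. For $i\ge4$ use Claim B, recalling that $\bar I_{i-1}$ has colength $i-1$. Claim C and Lemma \ref{count} give the following, as far as the indices are at most $n$:
\begin{equation}\label{seven}
\begin{gathered}
 \tau_1\ge e_1,\qquad \tau_2,\tau_3\ge e_1+w,\qquad \tau_4,\tau_5\ge e_1,\\
 \tau_6\ge e_2+(\mu-1)\,v(I_5(p_{\alpha_6}))\ \text{ for some }\mu>1,\qquad \tau_7\ge e_2.
\end{gathered}
\end{equation}
For $i\ge8$ we have $j_i\ge2$, because $\Lambda_1\le7$. If $\rho=\rho(\bar I_{i-1},1)$ were at least $j_i$, then Lemma \ref{count}(2) would give
\[
 i-1\ge\rho+\kappa(\rho)\ge j_i+\kappa(j_i)\ge\Lambda_{j_i}\ge i.
\]
So $\rho<j_i$, and we can arrange that $\tau_i\ge e_{j_i}$.

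Let $n'=\min(n,7)$. By (\ref{top}) and (\ref{seven}),
\begin{equation}\label{sum}
 \tau_1+\dots+\tau_{n'}\ge n'e_1.
\end{equation}
Since $e_1\ge e_{j_i}$, Claim A and (\ref{second}) now yield $a_\lambda(C)\ge\chi$. So we are done if $\chi>0$.

Suppose that $\chi=0$. Then $c(p_2/F(p_1))=c(p_2/F)$ by (\ref{chain}). Hence the point $p_2(0)=p_1(0)$ has transcendence degree zero over $F$, and lies in $F^2$. All points of all copies then have this same value at $t=0$. Therefore $w\ge1$, and $v(I_5(p_{\alpha_6}))\ge1$ if $n\ge 6$. The first inequality makes (\ref{sum}) strict for $2\le n\le6$, and the second makes it strict for $n\ge7$. Thus $a_\lambda(C)>0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the blocks $\{1\},\dots,\{r\},\{r+1,\dots,n\}$. The algebra $k[V]^{\mathfrak{S}_\lambda}$ is generated by the coordinates of the first $r$ points and the power sums $\sum_{i=1}^nx_i^ay_i^b$, and the latter are functions on the Hilbert scheme. So $Y_\lambda\to\Hilb{n}{X}\times X^r$ is a closed embedding, and $Y_\lambda=Z^{n,r}$.

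If $r\le6$, then $\Lambda_j\le j+r\le j+6$. If $n\le7$, then $\Lambda_j\le 7\le j+6$. In both cases $Z^{n,r}$ has rational singularities by Proposition \ref{key}.

Let $r\ge7$ and $n\ge8$. Take $p_i=o+ta_i$ for $i\le8$, where $o\in\Omega^2$, the $a_i\in R^2$ and the remaining points are generic. Then $c(C)=14$. The number $\delta(C)$ is the least possible sum of the degrees of eight monomials, which is also $14$. Each block contains at most one of the first eight points, so $\delta(C_\beta)=0$. Hence $a_\lambda(C)=0$, and the singularities are not rational by Lemma \ref{criterion}.

Let $r\ge7$ and $n\ge10$. Take
\[
 p_i=p_1+(t^3a_i,\ zt^3a_i+t^4b_i),\qquad 2\le i\le10,
\]
where $z\in\Omega$, the $a_i,b_i\in R$, the point $p_1$ and the remaining points are generic. By (\ref{chain}), $c(C)=6+8\cdot7=62$. The coordinates $x$ and $y-zx$, centred at $p_1$, have orders at least $3$ and $4$ at the first ten points. So
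\[
 \delta(C)\ge0+3+4+6+7+8+9+10+11+12=70,
\]
while $\sum_\beta\delta(C_\beta)\le\delta(p_8,p_9,p_{10})=7$. Hence $a_\lambda(C)<0$, and $Z^{n,r}$ is not Du Bois.

For $r\ge n-1$, the variety $Z^{n,r}$ is Gorenstein by Proposition \ref{known}(1). For $r\le n-2$, adding $n-3$ disjoint reduced points, of which $r-1$ are marked, shows that every singularity of $Z^3$ occurs on $Z^{n,r}$, \'etale locally and up to a smooth factor. By \cite[Thm.~1.1]{Song}, $Z^3$ is not $\mathbb{Q}$-Gorenstein, so neither is $Z^{n,r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Put $H=\Hilb{n,m}{X}$, $d=n-m$ and $\lambda=(m,d)$. We show that $H$ has rational singularities if and only if $Y_\lambda$ does. Let $\widetilde H\to H$ be the $\mathrm{GL}_d$-bundle of bases of $I_{\xi'}/I_\xi$. The action of $x$ and $y$ on this module defines a morphism $\widetilde H\to\Comm_d$.

\medskip
\textbf{Claim D}: This morphism is smooth. Hence $H$ is normal and Cohen--Macaulay.
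\begin{proof}[Proof of Claim D]
Let $B_1\to B$ be a surjection of Artin local $k$-algebras with residue field $k$. Let $I\subset I'$ be a $B$-point of $H$, and let $M_1$ be a $B_1[x,y]$-module, flat over $B_1$, that lifts $M=I'/I$. We have to lift $I\subset I'$ to a pair with quotient $M_1$. This can be done at each point of the support separately, so we work over $S=B[\![x,y]\!]$ and $S_1=B_1[\![x,y]\!]$.

By the Hilbert--Burch theorem \cite[Thm.~20.15]{Eisenbud}, there is a resolution
\[
 0\to S^b\xrightarrow{\ \varphi\ }S^{b+1}\to I'\to0
\]
in which the second map is given by the signed maximal minors of $\varphi$. Lift the surjection $S^{b+1}\to M$ to a surjection $S_1^{b+1}\to M_1$. As $M_1$ is flat, the kernel of the lift maps onto the kernel of the original map. So $\varphi$ lifts to a matrix $\varphi_1$ whose columns vanish in $M_1$. The Hilbert--Burch complex of $\varphi_1$ lifts a resolution of $S/I'$. It is therefore a resolution of a flat lift $S_1/I_1'$, where $I_1'\simeq\operatorname{coker}\varphi_1$. The kernel of the induced surjection $I_1'\to M_1$ is the required lift of $I$. The last assertion follows from Proposition \ref{known}(4).
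\end{proof}

Let $H'$ be the normalization of the closure of
\[
 \{(\xi,\xi',\xi'')\;|\;\xi=\xi'\sqcup\xi''\text{ is reduced}\}\subset H\times\Hilb{d}{X}.
\]
By Proposition \ref{known}(3), the proper map $H'\to H$ is birational.

\medskip
\textbf{Claim E}: The locus where $\xi$ is not curvilinear has codimension at least two in $H'$, and hence in $H$.
\begin{proof}[Proof of Claim E]
On the closure, $\xi'$ and $\xi''$ are subschemes of $\xi$, and the three lengths at each point satisfy $l=l'+l''$. We count the parameters contributed by one point of the support, using Proposition \ref{known}(2). If $\xi$ is curvilinear there, it determines $\xi'$ and $\xi''$ locally, and there are at most $l+1\le2l$ parameters. Otherwise $l\ge3$. If $l'l''=0$, there are then at most $2+(l-2)\le2l-2$ parameters. If $l'l''\ne0$, there are at most
\[
 2+(l-2)+(l'-1)+(l''-1)=2l-2.
\]
Summing over the support gives at most $2n-2$ parameters.
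\end{proof}

Over the curvilinear locus of $\Hilb{n}{X}$, the varieties $H$, $H'$ and $Y_\lambda$ are finite and normal, and they have the same function field. So they coincide there. By Claim E, the forms
\[
 \sigma=\Delta_{D'}\Delta_{D''}\,\theta/\Delta_D
\]
of (\ref{forms}) are sections of $\omega_H$ over $U_D$. Consider the open subset of $H'$ where $\xi\in U_D$, $\xi'\in U_{D'}$ and $\xi''\in U_{D''}$. On it, all forms (\ref{forms}) with denominator $\Delta_D$ are regular multiples of $\sigma$. Hence every local section of $\omega_H$ pulls back to a regular multiple of $\sigma$: this holds over the curvilinear locus, and so everywhere by Claim E and normality. It follows that the least log order along $E$ of a local section of $\omega_H$ is the same number $a_\lambda(E)$ as for $Y_\lambda$. By Proposition \ref{kempf}, $H$ has rational singularities if and only if $Y_\lambda$ does.

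The latter condition is symmetric in $m$ and $d$. Since $\kappa(j)\ge\min(j,11)$ for all $j$, it holds for $\min(m,d)\le11$ by Proposition \ref{key}.

Finally, let $2\le d\le11$. The pair of ideals $(x,y)^d\subset(x,y)^{d-1}$ gives a point of $\widetilde H$ over the origin of $\Comm_d$. By Claim D, $\Comm_d$ has rational singularities near the origin. As it is a cone, it has them everywhere.
\end{proof}

\begin{remark}\label{limit}
Theorem \ref{main} is a complete classification of the rational cases, but Theorem \ref{nested} is not. Some bound on $\min(m,n-m)$ is needed. For $\lambda=(21,36)$ and generic $p_i=o+ta_i$, one finds
\[
 a_\lambda(C)=112-350+70+168=0,
\]
so $11$ cannot be replaced by $21$. We expect that it can be replaced by $20$, but we have no proof of this. Proposition \ref{key} stops at $11$ because $\kappa(12)=11$.
\end{remark}

\end{document}
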